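\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\net}{\mathscr{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{\bar w}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}

\title{The Arbitrarily Varying Network: Symmetrizable Cuts and the Capacity Region Without Shared Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
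We determine when communication without shared randomness is possible in a general finite-alphabet arbitrarily varying network, with any pattern of relaying, feedback, interference and correlated noise. The nodes may use local randomness, and the jammer is unconstrained. One node can reach another if and only if no cut between them is symmetrizable, a condition that is decided by finitely many linear programs. It reduces to the conditions of Ericson and Gubner for the single user and multiple access channels, and it settles the positivity problem for the relay channel. We then extend Ahlswede's dichotomy to all networks: the capacity region is the divided-randomness region, with the rates across symmetrizable cuts set to zero. If the jammer cannot silence any set of nodes, then shared randomness is never needed, and the capacity region is the intersection of the capacity regions of the ordinary networks with a known i.i.d.\ state.
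\end{abstract}

\section{Introduction}
The arbitrarily varying channel (AVC) of Blackwell, Breiman and Thomasian \cite{BBT} describes a link whose state is set, letter by letter, by a jammer that knows the code but not the message. Its theory has three parts. With shared randomness, the worst jammer is an i.i.d.\ one \cite{BBT}. Without shared randomness, the capacity is either unchanged or zero, which is Ahlswede's dichotomy \cite{A78}. Finally, it is zero exactly when the channel is symmetrizable, that is, when the jammer can pose as a second copy of the sender \cite{Ericson,CN}.

Extending this theory to the multiple access channel (MAC) took several decades. Jahn \cite{Jahn} found the divided-randomness capacity region and proved a dichotomy. Gubner \cite{Gubner} identified three kinds of symmetrizability, and Ahlswede and Cai \cite{AC99} proved his conjecture that there are no others. Pereg and Steinberg \cite{PS} treated input and state constraints, as well as the case where only one user has positive capacity, allowing the encoders local randomness. Related results cover conferencing encoders \cite{WB} and Byzantine users \cite{SBDP}.

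Much less is understood once nodes both listen and transmit over jammed links. For the relay channel, Pereg and Steinberg \cite{PSrelay} gave conditions for achieving the random code capacity and separate conditions for zero capacity, which leave a gap. Kosut and Kliewer \cite{KK} studied general networks, and showed when a jammed link can be replaced by a noiseless one. Their results depend on knowing which nodes can reach which. This cannot be decided one link at a time. A jammer that impersonates a node must invent what that node hears, whereas the true node hears its neighbors and the jammer itself, and can report on both. For instance, we will see that two symmetrizable links in opposite directions, each useless alone, together carry their full random code capacities.

In this work, we extend all three parts of the theory to general networks without constraints. The principal result is a single-letter necessary and sufficient condition for one node to reach another (Theorem~\ref{th:pos}). From it, we derive the capacity region in terms of the divided-randomness region (Theorem~\ref{th:dich}). We also show that with random codes, every network is equivalent to its compound counterpart (Theorem~\ref{th:rand}). For networks that the jammer cannot disconnect, these results reduce the capacity problem to that of ordinary memoryless networks (Theorem~\ref{th:conn}). The ordinary problem is itself open in general, and we do not solve it.

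The main difficulty is the direct part of Theorem~\ref{th:pos}. As in \cite{CN,AC99}, we show that two competing explanations of the received sequence would yield a symmetrizing distribution. In a network, however, an explanation includes everything that the other nodes heard, and the jammer may silence different nodes at different times. We let each node draw a random token and repeatedly transmit every function of everything it knows. A state sequence can then imitate only a bounded number of node histories, and with high probability none of them contains a true token. Tracing two explanations backwards from the receiver, we find a round in which they form a symmetrizable cut. Simulation attacks and authentication by random tokens are familiar in distributed computing over noiseless graphs \cite{FLM,SR}.

\section{Definitions and Previous Results}
All alphabets are finite. We write $[1:n]=\{1,\ldots,n\}$, $x_A=(x_v)_{v\in A}$, and $\|\cdot\|$ for the $\ell_1$ norm. Rates are in bits, while divergences and mutual informations are in nats. For $w\in\{0,1\}$, we set $\bw=1-w$.

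\subsection{Network Description}
An arbitrarily varying network $\net$ has nodes $\V=[1:N]$, input alphabets $\X_v$, output alphabets $\Y_v$, a state alphabet $\Ss$, and a memoryless transition law $W(y_\V|x_\V,s)$. Marginals of $W$ are denoted by the same letter. An alphabet with one letter represents a node that does not transmit, or does not listen. The jammer may choose any $s^n\in\Ss^n$. It knows the code, but not the messages, the keys, or the signals.

For a distribution $q$ on $\Ss$, let $W_q=\sum_s q(s)W(\cdot|\cdot,s)$, and let $\net_q$ be the ordinary network with law $W_q$. The compound network $\net^{\rm iid}$ has law $W_q$ for an unknown $q$.

\subsection{Coding and Capacity Regions}
There are $K$ independent uniform messages. Message $M_k\in\M_k$ originates at a node $a_k$ and is required by the nodes in a nonempty set $\mathcal B_k\not\ni a_k$.

\begin{definition}[Codes]
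In a code of length $n$, each node $v$ holds a finite random key $\gamma_v$, where the keys are independent of the messages. Its input at time $i$ is a function of $\gamma_v$, its own messages, and $Y_v^{i-1}$. Its estimates are functions of $\gamma_v$, its own messages, and $Y_v^n$. We distinguish three classes.
\begin{enumerate}
\item In a \emph{local code}, the keys are independent, so no randomness is shared.
\item In a \emph{divided-randomness code}, the keys are independent, but the final estimates may depend on all of them.
\item In a \emph{random code}, all nodes hold the same key.
\end{enumerate}
The error probability is the maximum over $s^n$ of the probability that some estimate is wrong.
\end{definition}

A vector $R=(R_1,\ldots,R_K)$ is achievable if, for every $\eps>0$ and all large $n$, there is a code with $|\M_k|\ge 2^{nR_k}$ for all $k$ and error probability at most $\eps$. The closures of the achievable sets for the three classes are
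\begin{equation}
\C(\net)\subseteq\C^{\star\star}(\net)\subseteq\C^{\star}(\net).
\end{equation}
For the MAC, the second class is that of Jahn \cite{Jahn}. When there is one message, from $a$ to $b$, we denote the local and random code capacities by $C_{ab}$ and $C^\star_{ab}$. The region $\C^\star(\net^{\rm iid})$ is defined in the same way, with a maximum over $q$ in place of $s^n$. The usual capacity region of $\net_q$ is denoted by $\C(\net_q)$.

\subsection{Related Work}
A single user AVC has zero capacity if and only if it is symmetrizable \cite{Ericson,CN}, meaning that for some conditional distribution $J$,
\begin{equation}\label{eq:sym1}
\sum_s W(y|x,s)J(s|\tx)=\sum_s W(y|\tx,s)J(s|x)\quad\text{for all }x,\tx,y.
\end{equation}
One may apply this test recursively in a network. Start with $T=\{b\}$, and add a node $u$ to $T$ whenever, for some fixed inputs of the other nodes, the AVC from $x_u$ to $y_T$ is not symmetrizable. Every node that enters $T$ can reach $b$. As we understand them, the positive-rate conditions of \cite[Sec.~VI]{KK} are of this kind. Example~\ref{ex:two} shows that the recursive test is not necessary for positive capacity.

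We will use Ahlswede's elimination technique in the following form.

\begin{lemma}[see \cite{A78,Jahn,KK}]\label{lem:elim}
Fix $\eps>0$ and let $n$ be large. A code of any of the three classes with error probability at most $\eps$ can be replaced by a code of the same class, with error probability at most $2\eps$, in which every key is uniform over $n^2$ values.
\end{lemma}
\begin{proof}
Draw $n^2$ independent samples of each key. For fixed $s^n$, the error probability averaged over the samples has mean at most $\eps$, and it changes by at most $n^{-2}$ when one sample is changed. By McDiarmid's inequality \cite{McD}, it exceeds $2\eps$ with probability at most $e^{-2\eps^2n^2/N}$. Take a union bound over $\Ss^n$.
\end{proof}

\begin{remark}\label{rem:det}
Local codes thus need only $O(\log n)$ random bits per node, which is within the allowance that \cite{PS} makes for deterministic codes. If every transmitting node has a message of positive rate, no randomness is needed at all. Indeed, the samples above can then be indexed by that message. A node that does not transmit can output its most likely estimates, which at most doubles the error probability of each.
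\end{remark}

\section{Main Results -- Random Code Capacity Region}
We first show that shared randomness reduces the jammer to an i.i.d.\ one in every network.

\begin{theorem}\label{th:rand}
For every network and every set of demands, $\C^\star(\net)=\C^\star(\net^{\rm iid})$.
\end{theorem}
The proof is given in Appendix~\ref{app:rand}.

\begin{remark}
For the MAC, the corresponding statement is proved in \cite{PS} by Ahlswede's robustification technique \cite{A86}. That technique permutes the time axis, which is impossible when inputs depend on past outputs. Instead, we interleave many runs of a code, preserving the order within each run, on a randomly chosen time scale. The fact that an individual sequence looks stationary on a random scale was used for prediction by Drucker \cite{Drucker}.
\end{remark}

\section{Main Results -- Capacity Region Without Shared Randomness}
The following definition is the network form of symmetrizability.

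\begin{definition}[Symmetrizable cut]\label{def:cut}
A \emph{cut from $a$ to $b$} is a triple $(T,A_0,A_1)$ of sets of nodes, with $b\in T$, $a\notin T$, and $A_0,A_1\subseteq\V\setminus T$. The sets $A_0$ and $A_1$ may be empty and may intersect. Let $D_w=\V\setminus(T\cup A_w)$. The cut is \emph{symmetrizable} if there are conditional distributions $J_0$ and $J_1$ such that
\begin{multline}\label{eq:cut}
\sum_s W(y_T,y^0_{A_0}\,|\,x_T,x^0_{A_0},x^0_{D_0},s)\,J_0(s,y^1_{A_1}\,|\,x^1_{A_1})\\
=\sum_s W(y_T,y^1_{A_1}\,|\,x_T,x^1_{A_1},x^1_{D_1},s)\,J_1(s,y^0_{A_0}\,|\,x^0_{A_0})
\end{multline}
for all values of the input and output letters. Letters with different superscripts are different variables. We denote the left side by $G_0$ and the right side by $G_1$.
\end{definition}

Equation \eqref{eq:cut} describes two scenarios that look the same to $T$. In scenario $w$, the jammer runs an imitation of the nodes in $A_{\bw}$. It uses $J_w$ both to choose the state and to invent the outputs of the imitated nodes. The true nodes in $A_w$ are heard, and those in $D_w$ are not. For each of the $4\cdot5^{N-2}$ cuts, \eqref{eq:cut} is a linear feasibility problem in $(J_0,J_1)$.

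\begin{theorem}\label{th:pos}
$C_{ab}>0$ if and only if no cut from $a$ to $b$ is symmetrizable. If there is no such cut, a positive rate is achievable even with vanishing maximal error over the messages. If there is one, every local code in which $b$ must decode a nontrivial message of $a$ has error probability at least $1/4$.
\end{theorem}
The proof is given in Appendix~\ref{app:pos}. It rests on the signaling scheme and the decoding rule of Subsections~\ref{sub:scheme} and \ref{sub:dec}.

We say that message $k$ is \emph{blocked} if there is a symmetrizable cut from $a_k$ to some $b\in\mathcal B_k$.

\begin{theorem}\label{th:dich}
For every network and every set of demands,
\begin{equation}
\C(\net)=\{R\in\C^{\star\star}(\net):\ R_k=0\text{ for every blocked }k\}.
\end{equation}
\end{theorem}
The proof is given in Appendix~\ref{app:dich}.

Next, we compare symmetrizing with simply disconnecting the network. A nonempty set $D\subsetneq\V$ is \emph{silent} if, for some $q$, the marginal $W_q(y_{\V\setminus D}|x_\V)$ does not depend on $x_D$.

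\begin{coro}\label{cor:two}
Let $a\ne b$.
\begin{enumerate}
\item $C^\star_{ab}>0$ if and only if no silent set contains $a$ and excludes $b$.
\item If $C^\star_{ab}>0$ and $C^\star_{ba}>0$, then $C_{ab}>0$ and $C_{ba}>0$.
\item Suppose that the outputs of $a$ and $b$ include the two components of a dependent memoryless source, whose law is not affected by the inputs or the state. Then $C^\star_{ab}>0$ implies $C_{ab}>0$.
\end{enumerate}
\end{coro}
Part 2 says that symmetrizability is a one-way phenomenon. Part 3 is a network version of the result of Ahlswede and Cai on correlated sources \cite{AC97}.

\begin{theorem}\label{th:conn}
If the network has no silent set, then for every set of demands,
\begin{equation}
\C(\net)=\C^{\star\star}(\net)=\C^\star(\net)=\bigcap_q\C(\net_q).
\end{equation}
\end{theorem}
Corollary~\ref{cor:two} and Theorem~\ref{th:conn} are proved in Appendix~\ref{app:conn}.

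\begin{remark}
Suppose that the jammer must confine the whole state sequence to one of several given subsets of $\Ss$, for example by choosing which links to attack. Theorems~\ref{th:pos} and \ref{th:dich} then hold with the same proofs, if each $J_w$ is required to be supported on one of these subsets, not necessarily the same one. A cost constraint on the jammer is a different matter. The attack in \eqref{eq:cut} may then be unaffordable, and we do not determine the exact condition in that case.
\end{remark}

\subsection{Signaling Scheme}\label{sub:scheme}
Assume that no cut from $a$ to $b$ is symmetrizable. Let $\xi$ be the minimum, over all such cuts and all $(J_0,J_1)$, of the largest entry of $|G_0-G_1|$. By compactness, $\xi>0$. Set
\begin{equation}\label{eq:eta}
\kappa=\prod_v|\X_v|^2,\qquad \eta=\frac{\xi}{20N\kappa}.
\end{equation}
We construct a scheme that sends one bit $m$ in $2N$ rounds. Its parameters $\Theta,\nu_1,\ldots,\nu_{2N}$ are chosen below. Its length is very large, but it is a constant that depends only on the network.

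Each node $v$ draws a private token $\theta_v$ uniformly from $[1:\Theta]$. Its \emph{view} at time $0$ is $(v,\theta_v)$ if $v\ne a$, and $(a,\theta_a,m)$ if $v=a$. Let $\Omega_0$ be the set of all possible such views, of all nodes.

Given $\Omega_{r-1}$, let $\mathcal F_r$ be the set of all tables $f=(f_\omega)_{\omega\in\Omega_{r-1}}$, where $f_\omega\in\X_v$ when $\omega$ is a view of node $v$. Round $r$ has one time slot for each pair $(f,j)\in\mathcal F_r\times[1:\nu_r]$, in a fixed order. In slot $(f,j)$, a node whose view is $\omega$ transmits $f_\omega$. At the end of the round, its view becomes $\omega'=(\omega,\mathbf y)$, where $\mathbf y$ is the sequence it received in this round. Let $\Omega_r$ be the set of all such pairs, with $\mathbf y$ arbitrary. We call $p(\omega')=\omega$ the \emph{parent} of $\omega'$.

\subsection{Decoding Rule}\label{sub:dec}
We describe joint types by dummy random variables. Choose a slot of round $r$ uniformly at random, and let $F$ be its table. The entries $F_\omega$, $\omega\in\Omega_{r-1}$, are independent and uniform. Every sequence indexed by the slots of the round now defines a random variable. In particular, a state sequence defines $S_r$. A view $\omega'=(\omega,\mathbf y)\in\Omega_r$ defines $Y[\omega']$, the entry of $\mathbf y$ in the chosen slot. For a set $\Hs\subseteq\Omega_r$, let $Y[\Hs]=(Y[\omega'])_{\omega'\in\Hs}$.

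For such a variable $Z$, a set $B\subseteq\Omega_{r-1}$, and $\omega\in\Omega_{r-1}\setminus B$, define
\begin{equation}
\Delta_\omega(Z|B)=\|P_{Z,F_B,F_\omega}-P_{Z,F_B}P_{F_\omega}\|.
\end{equation}
This quantity does not increase if $B$ is replaced by a subset, or $Z$ by a function of $Z$. If $E=\{\omega_1,\ldots,\omega_e\}$ is disjoint from $B$, the triangle inequality gives
\begin{equation}\label{eq:peel}
\|P_{Z,F_B,F_E}-P_{Z,F_B}P_{F_E}\|\le\sum_{i=1}^e\Delta_{\omega_i}(Z|B\cup\{\omega_1,\ldots,\omega_{i-1}\}).
\end{equation}
We call $\omega$ \emph{active for $Z$} if $\Delta_\omega(Z|B)>\eta$ for some $B\not\ni\omega$ with $|B|<2N$.

\begin{lemma}\label{lem:active}
If $Z$ takes values in $\mathcal Z$, then at most $4N\eta^{-2}\ln|\mathcal Z|$ views are active for $Z$.
\end{lemma}

Given a state sequence for the entire scheme, define the sets $\Pi_r\subseteq\Omega_r$ of \emph{planted views} backwards in time. Let $\Pi_{2N}=\emptyset$, and for $r=2N,\ldots,1$ let
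\begin{equation}\label{eq:plant}
Z_r=(S_r,Y[\Pi_r]),\qquad \Pi_{r-1}=p(\Pi_r)\cup\{\omega\in\Omega_{r-1}:\ \omega\text{ is active for }Z_r\}.
\end{equation}
These are the views that the jammer imitates, either through the state or through the outputs that it invents for other planted views. They depend only on the state sequence.

An \emph{execution} consists of a bit, the tokens, a state sequence, and an output sequence for every node. It determines the true views $\omega_{v,r}$. Let $\Rs_r=\{\omega_{v,r}:v\in\V\}$.

\begin{definition}[Decoder]
An execution is \emph{regular} if the following conditions hold.
\begin{enumerate}
\item $\Rs_0\cap\Pi_0=\emptyset$.
\item For every $r\in[1:2N]$,
\begin{equation}\label{eq:reg}
\|P_{Z_r,F,Y[\Rs_r]}-P_{Z_r,F}\,W\|\le\eta,
\end{equation}
where $W$ generates the outputs from the true inputs $F_{\Rs_{r-1}}$ and the state $S_r$.
\end{enumerate}
Node $b$ declares $m$ if its final view occurs in some regular execution with bit $m$. If there is no such execution, it declares $0$.
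\end{definition}

\begin{lemma}\label{lem:reg}
The parameters $\Theta,\nu_1,\ldots,\nu_{2N}$ can be chosen such that, for each bit and each state sequence, the execution is regular with probability at least $3/4$.
\end{lemma}

\begin{lemma}[Uniqueness of decoding]\label{lem:unique}
Two regular executions with different bits give node $b$ different final views.
\end{lemma}
Lemmas~\ref{lem:active} and \ref{lem:reg} are proved in Appendix~\ref{app:reg}, and Lemma~\ref{lem:unique} in Appendix~\ref{app:unique}.

\subsection{Examples}
Two simplifications of \eqref{eq:cut} are useful. First, a node in $D_w$ that does not listen can be moved to $A_w$, with $J_{\bw}$ ignoring its input. Second, if $A_0=A_1$, we may take $J_0=J_1$. To see this, add \eqref{eq:cut} to its version with the superscripts of the letters interchanged, and use $(J_0+J_1)/2$.

\begin{example}[Multiple access]
The senders do not listen, so we may take $A_0=A_1=\V\setminus T$. Thus sender $a$ has zero capacity if and only if, for some set $A\ni a$ of senders and some $J$,
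\[
\sum_sW(y|x_T,x_A,s)J(s|\tx_A)=\sum_sW(y|x_T,\tx_A,s)J(s|x_A).
\]
For one sender this is \eqref{eq:sym1}, and for two senders these are Gubner's conditions. With Remark~\ref{rem:det}, we recover the positivity theorems of \cite{CN,AC99} and the four unconstrained cases of \cite{PS}.
\end{example}

\begin{example}[Two opposite links]\label{ex:two}
Let $Y_b=X_a+S'$ and $Y_a=X_b+S''$, with inputs and states in $\{0,1\}$ and integer addition. Each link is symmetrized by $s=\tx$, so the recursive test adds no node. On the other hand, with a uniform input and a Bernoulli($t$) state, each link carries $1-h(t)/2\ge1/2$ bits, where $h$ is the binary entropy. For uniform $q$, the links are independent erasure channels of capacity $1/2$. There is no silent set, and Theorem~\ref{th:conn} gives
\[
\C(\net)=[0,\tfrac12]\times[0,\tfrac12].
\]
Positivity can also be checked directly. Node $b$ sends a uniform bit $U$. Node $a$ sets $\hat U=Y_a/2$ if $Y_a$ is even, and tosses a coin otherwise. It then sends $\hat U\oplus m$. For all states, $(2U-1)Y_b$ has mean $(-1)^m/4$, so repetition reveals $m$.
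\end{example}

\begin{example}[Relay channel]\label{ex:relay}
Let $W(y,y_r|x,x_r,s)$ be a relay channel, where $x_r$ and $y_r$ belong to the relay. The source does not listen, so we may assume that it lies in $A_0\cap A_1$. Hence the capacity is zero if and only if one of the following identities has a solution:
\begin{align}
\textstyle\sum_sW(y,y_r|x,x_r,s)J(s|\tx)&=\textstyle\sum_sW(y,y_r|\tx,x_r,s)J(s|x),\tag{R1}\\
\textstyle\sum_sW(y|x,x_r,s)J(s|\tx)&=\textstyle\sum_sW(y|\tx,\tx_r,s)J(s|x),\tag{R2}\\
\textstyle\sum_sW(y,y_r|x,x_r,s)J(s,\ty_r|\tx,\tx_r)&=\textstyle\sum_sW(y,\ty_r|\tx,\tx_r,s)J(s,y_r|x,x_r),\tag{R3}\\
\textstyle\sum_sW(y,y_r|x,x_r,s)J_0(s|\tx)&=\textstyle\sum_sW(y|\tx,\tx_r,s)J_1(s,y_r|x,x_r).\tag{R4}
\end{align}
Otherwise, it equals the divided-randomness capacity. We give two instances with binary inputs.
\begin{enumerate}
\item Let $Y=(X+S',X_r+S'')$ and $Y_r=S'$, with binary $S'$ and $S''$. Both links into the destination are symmetrizable, and the relay hears only the jammer. Nevertheless, the capacity is positive.
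\item Let $z,z',z''$ be bits. In state $(\mathrm I,z)$, let $Y=(X,X_r,z)$ and $Y_r=*$. In state $(\mathrm{II},z',z'')$, let $Y=(z',z'',X)$ and $Y_r=z''$. Here (R4) is solvable but (R1)--(R3) are not. Thus Definition~\ref{def:cut} must allow $A_0\neq A_1$.
\end{enumerate}
\end{example}

\begin{example}[Independent links]\label{ex:wire}
Consider a directed graph of independent AVCs with separate states. Delete the links whose output can be made independent of the input by an i.i.d.\ state. Then delete the nodes that have no directed path to $b$. We have $C_{ab}=0$ if and only if either $a$ is deleted, or the remaining graph has a set $A$ with $a\in A$ and $b\notin A$, such that no link enters $A$ and every link leaving $A$ is symmetrizable.
\end{example}
Examples~\ref{ex:relay} and \ref{ex:wire} are analyzed in Appendix~\ref{app:ex}.

\appendices

\section{Proof of Theorem~\ref{th:rand}}\label{app:rand}
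An i.i.d.\ state is a mixture of fixed state sequences, so $\C^\star(\net)\subseteq\C^\star(\net^{\rm iid})$. For the other inclusion, we use a standard concatenation.

\begin{lemma}\label{lem:outer}
Let $0<\beta<1/2$. Suppose that a code with message sets $\M_k$ is run $L$ times, and that with independent uniform messages, the expected fraction of runs containing an error is at most $\beta^2$. With a common key, these runs can carry message sets of sizes at least $2^{-L}|\M_k|^{(1-2\beta)L}$, with error probability at most $\beta$ for every choice of the messages.
\end{lemma}
\begin{proof}
A Hamming ball of radius $2\beta L$ in $\M_k^L$ has at most $2^L|\M_k|^{2\beta L}$ points. A greedy choice therefore gives an outer code of the stated size with minimum distance greater than $2\beta L$. Add an independent uniform key symbol to each outer code symbol, modulo $|\M_k|$, so that the messages of the runs are independent and uniform. By Markov's inequality, more than $\beta L$ runs fail with probability at most $\beta$. Otherwise, all outer decoders succeed.
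\end{proof}

Let $R$ be achievable for $\net^{\rm iid}$, and let $0<\eps<1/8$. Take a random code of length $\ell\ge1/\eps$ and rates $R$, with error probability at most $\eps$ for every $q$. Choose a positive integer $d\ge\ell\eps^{-2}\ln|\Ss|$. Divide time into frames of length $\ell^d$, and index the slots of a frame by $[1:\ell]^d$ in lexicographic order.

In each frame, use the common key to choose $j\in[1:d]$ uniformly. Write a slot as $(u,h,i)$, where $u$ consists of its first $j-1$ digits, $h$ is its $j$th digit, and the remaining digits are identified with $i\in\mathbb Z_{\ell^{d-j}}$. Choose also independent uniform shifts $\tau_1,\ldots,\tau_\ell\in\mathbb Z_{\ell^{d-j}}$. For each pair $(u,i)$, run a copy of the code, with a fresh key, in the slots
\[
(u,h,i+\tau_h),\qquad h=1,\ldots,\ell.
\]
The $\ell^{d-1}$ runs partition the frame. The slots of each run are increasing in $h$, so causality is respected.

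Fix the state sequence in the frame. Let $(U_1,\ldots,U_d)$ be a uniform slot and let $S$ be its state. Put $q_u=P_{S|U^{j-1}=u}$ and $q_{u,h}=P_{S|U^{j-1}=u,U_j=h}$. Given $j$, the states seen by run $(u,i)$ are independent, with laws $q_{u,1},\ldots,q_{u,\ell}$. Averaging over $j$ and $u$,
\begin{equation}
\mathbb E\,D\Big(\prod_{h=1}^\ell q_{u,h}\Big\|\,q_u^{\ell}\Big)=\frac{\ell}{d}\sum_{j=1}^dI(S;U_j|U^{j-1})\le\frac{\ell\ln|\Ss|}{d}\le\eps^2.
\end{equation}
By the inequalities of Pinsker and Jensen, the average total variation distance between these two laws is at most $\eps$. The code has error probability at most $\eps$ under $q_u^\ell$, so the expected fraction of failed runs is at most $2\eps$.

Apply Lemma~\ref{lem:outer} to all runs in the $\lfloor n/\ell^d\rfloor$ frames. We obtain error probability at most $\sqrt{2\eps}$ and rates at least $(1-2\sqrt{2\eps})R_k-\eps-o(1)$ as $n\to\infty$. Since $\eps$ is arbitrary, $R\in\C^\star(\net)$. \qed

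\section{Proof of Lemmas~\ref{lem:active} and \ref{lem:reg}}\label{app:reg}
\begin{proof}[Proof of Lemma~\ref{lem:active}]
The argument is in the spirit of Ahlswede's wringing technique \cite{A82}. Start with $E=\emptyset$. As long as there is an active view $\omega\notin E$, take a set $B$ that witnesses its activity, and replace $E$ by $E\cup B\cup\{\omega\}$. The entries of $F$ are independent, so $I(F_E;Z)$ increases by at least
\[
I(F_\omega;Z|F_{E\cup B})=I(F_\omega;Z,F_{E\cup B})\ge I(F_\omega;Z,F_B)>\eta^2/2,
\]
where the last step is Pinsker's inequality. Since $I(F_E;Z)\le\ln|\mathcal Z|$, there are at most $2\eta^{-2}\ln|\mathcal Z|$ steps. Each adds at most $2N$ views, and the final set $E$ contains all active views.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Let $\lambda=\max_v|\Y_v|$. By Lemma~\ref{lem:active} and \eqref{eq:plant}, we have $|\Pi_r|\le c_r$, where
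\[
c_{2N}=0,\qquad c_{r-1}=c_r+4N\eta^{-2}(\ln|\Ss|+c_r\ln\lambda).
\]
These constants do not depend on $\Theta$, on the $\nu_r$, or on the state sequence. Choose $\Theta\ge8c_0$. For a fixed state sequence, $\Pi_0$ is a fixed set, so Condition 1 fails with probability at most $c_0/\Theta\le1/8$.

Now condition on the tokens and on all outputs before round $r$. The inputs of round $r$ and the sequence that defines $Z_r$ are then fixed, and the outputs in different slots are independent. Each entry of $P_{Z_r,F,Y[\Rs_r]}$ is therefore an average of at least $\nu_r$ independent indicators, whose mean is the corresponding entry of $P_{Z_r,F}W$. Hence the left side of \eqref{eq:reg} has expectation at most
\[
|\Ss|\,\lambda^{c_r+N}\,|\mathcal F_r|\big/\sqrt{\nu_r}.
\]
The set $\mathcal F_r$ depends only on $\Theta,\nu_1,\ldots,\nu_{r-1}$. By Markov's inequality, we can choose $\nu_1,\nu_2,\ldots$ in turn so that \eqref{eq:reg} fails with probability at most $1/(16N)$ in each round. The total probability of failure is at most $1/4$.
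\end{proof}

\section{Proof of Lemma~\ref{lem:unique}}\label{app:unique}
Assume to the contrary that two regular executions, with bits $w=0$ and $w=1$, give $b$ the same final view. We mark the objects of execution $w$ by the superscript $w$. The two executions have the same slots and tables, so in each round their dummy variables are defined on one probability space.

The parent of a true view is true, and the parent of a planted view is planted. Thus Condition 1 implies
\begin{equation}\label{eq:disj}
\Rs^w_r\cap\Pi^w_r=\emptyset\quad\text{for all $r$ and $w$.}
\end{equation}
Let $B_r=\Rs^0_{r-1}\cup\Rs^1_{r-1}$, so that $|B_r|\le2N$. Define the sets $\Hs_r\subseteq\Rs_r^0\cup\Rs_r^1$ of \emph{heard views} backwards in time. Let $\Hs_{2N}$ consist of the common final view of $b$, and let
\begin{equation}\label{eq:heard}
\Hs_{r-1}=p(\Hs_r)\cup\big\{\omega\in B_r:\ \Delta_\omega(Y[\Hs_r]\,|\,B_r\setminus\{\omega\})>4\eta\big\}.
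\end{equation}

\emph{Step 1: In each execution, every heard view is true or planted.} We show that
\begin{equation}\label{eq:tp}
\Hs_r\subseteq\Rs^w_r\cup\Pi^w_r\quad\text{for all $r$ and $w$.}
\end{equation}
This holds for $r=2N$. Suppose that it holds for $r$. Then $p(\Hs_r)\subseteq\Rs^w_{r-1}\cup\Pi^w_{r-1}$. Now take $\omega\in B_r$ outside $\Rs^w_{r-1}\cup\Pi^w_{r-1}$, and put $B=B_r\setminus\{\omega\}$. The view $\omega$ is not active for $Z^w_r$, so $\Delta_\omega(Z^w_r|B)\le\eta$. Moreover, $W$ in \eqref{eq:reg} uses only the entries $F_{\Rs^w_{r-1}}$, which are part of $F_B$. Therefore,
\[
\big\|P_{Z^w_r,F_B,Y[\Rs^w_r],F_\omega}-(P_{Z^w_r,F_B}W)\,P_{F_\omega}\big\|\le2\eta.
\]
By the induction hypothesis, $Y[\Hs_r]$ is a function of $(Z^w_r,Y[\Rs^w_r])$. So $P_{Y[\Hs_r],F_B,F_\omega}$ is within $2\eta$ of a law of the form $P'P_{F_\omega}$. Taking marginals, $P'$ is within $2\eta$ of $P_{Y[\Hs_r],F_B}$. Hence $\Delta_\omega(Y[\Hs_r]|B)\le4\eta$, and $\omega$ is not added in \eqref{eq:heard}. This proves \eqref{eq:tp} for $r-1$.

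\emph{Step 2: In some round, no new view is heard.} First observe that
\begin{equation}\label{eq:auth}
\omega\in\Hs_r\ \text{ and }\ p(\omega)\in\Rs^w_{r-1}\quad\Longrightarrow\quad\omega\in\Rs^w_r.
\end{equation}
Otherwise, $\omega\in\Pi^w_r$ by \eqref{eq:tp}, and then $p(\omega)\in\Pi^w_{r-1}$ contradicts \eqref{eq:disj}.

It follows that $p$ is injective on $\Hs_r$. Indeed, a common parent of two views in $\Hs_r$ is true in some execution $w$. By \eqref{eq:auth}, both views are then the true view of the same node in that execution. Consequently,
\[
1=|\Hs_{2N}|\le|\Hs_{2N-1}|\le\cdots\le|\Hs_0|\le2N.
\]
These $2N$ steps cannot all be strict increases. Fix a round $r$ with $\Hs_{r-1}=p(\Hs_r)$.

\emph{Step 3: This round defines a cut.} Let
\[
T=\{v:\ \omega^0_{v,r}=\omega^1_{v,r}\in\Hs_r\},\qquad A_w=\{v\notin T:\ \omega^w_{v,r}\in\Hs_r\}.
\]
We have $b\in T$, because $\Hs_r$ contains the ancestor of the final view of $b$. We have $a\notin T$, because its two views contain different bits. So $(T,A_0,A_1)$ is a cut from $a$ to $b$.

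Let $X^w_v=F_{\omega^w_{v,r-1}}$ and $Y^w_v=Y[\omega^w_{v,r}]$, and omit the superscript for $v\in T$. Then
\[
\mathsf X:=F_{\Hs_{r-1}}=(X_T,X^0_{A_0},X^1_{A_1}),\qquad \mathsf Y:=Y[\Hs_r]=(Y_T,Y^0_{A_0},Y^1_{A_1}).
\]
By injectivity, the listed components of $\mathsf X$ are distinct entries of $F$. For $v\in D_w$, the view $\omega^w_{v,r-1}$ is not in $\Hs_{r-1}=p(\Hs_r)$, since \eqref{eq:auth} would otherwise give $\omega^w_{v,r}\in\Hs_r$. Thus $(\mathsf X,X^w_{D_w})$ is uniform over a product alphabet, which has at most $\kappa$ letters.

Let $G=P_{\mathsf Y|\mathsf X}$. None of the views $\omega^w_{v,r-1}$ with $v\in D_w$ was added in \eqref{eq:heard}. Hence \eqref{eq:peel} yields
\begin{equation}\label{eq:G}
\|P_{\mathsf X,X^w_{D_w},\mathsf Y}-P_{\mathsf X,X^w_{D_w}}\,G\|\le4N\eta,\qquad w=0,1.
\end{equation}

\emph{Step 4: The cut is nearly symmetrizable.} Fix $w$. For $v\in A_{\bw}$, the view $\omega^{\bw}_{v,r}$ is heard but is not true in execution $w$. By \eqref{eq:tp}, it belongs to $\Pi^w_r$. Therefore $(S^w_r,Y^{\bw}_{A_{\bw}})$ is a function of $Z^w_r$. Define
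\[
J_w=P_{S^w_r,\,Y^{\bw}_{A_{\bw}}\,|\,X^{\bw}_{A_{\bw}}}.
\]
The entries $X^{\bw}_{A_{\bw}}$ are indexed by views in $\Pi^w_{r-1}$, which is disjoint from $\Rs^w_{r-1}$. For the same reason, none of the $N$ views in $\Rs^w_{r-1}$ is active for $Z^w_r$. We apply \eqref{eq:peel} with $E=\Rs^w_{r-1}$, noting that every conditioning set has fewer than $2N$ elements. This gives
\[
\big\|P_{X^w_\V,X^{\bw}_{A_{\bw}},S^w_r,Y^{\bw}_{A_{\bw}}}-P_{X^w_\V}P_{X^{\bw}_{A_{\bw}}}J_w\big\|\le N\eta.
\]
Adjoin the true outputs $Y^w_\V$ using \eqref{eq:reg}, and then sum over the state and over $Y^w_{D_w}$. With $G_w$ as in Definition~\ref{def:cut}, we obtain
\begin{equation}\label{eq:Gw}
\|P_{\mathsf X,X^w_{D_w},\mathsf Y}-P_{\mathsf X,X^w_{D_w}}\,G_w\|\le(N+1)\eta.
\end{equation}
Every letter of $(\mathsf X,X^w_{D_w})$ has probability at least $1/\kappa$. Thus \eqref{eq:G} and \eqref{eq:Gw} imply that $|G_w-G|\le(5N+1)\eta\kappa$ in every entry. By \eqref{eq:eta}, every entry of $|G_0-G_1|$ is at most $2(5N+1)\eta\kappa<\xi$. This contradicts the definition of $\xi$. \qed

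\section{Proof of Theorem~\ref{th:pos}}\label{app:pos}
\subsection{Achievability Proof}
By Lemma~\ref{lem:unique}, the decoder is correct whenever the actual execution is regular. By Lemma~\ref{lem:reg}, the scheme therefore sends one bit with error probability at most $1/4$, for both values of the bit and every state sequence. Given the bits and the states, runs with fresh tokens err independently. A majority vote over a fixed number of runs reduces the error probability to $1/100$. Finally, use a binary outer code of positive rate and relative distance at least $1/10$, which exists by the Gilbert bound. By Hoeffding's inequality, the error probability vanishes exponentially, uniformly over the messages and the state sequences. \qed

\subsection{Converse Proof}
Let $(T,A_0,A_1)$ be a symmetrizable cut from $a$ to $b$. Since $x^0_{D_0}$ and $x^1_{D_1}$ each appear on only one side of \eqref{eq:cut}, both sides equal one kernel
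\[
G(y_T,y^0_{A_0},y^1_{A_1}\,|\,x_T,x^0_{A_0},x^1_{A_1}).
\]
Fix a local code. The \emph{data} of a node are its key and its messages, and the data of different nodes are independent. Draw one copy of the data for each node in $T$. Draw two independent copies, labeled $0$ and $1$, for every other node.

In experiment $w$, the true nodes outside $T$ use copy $w$. The jammer runs the encoders of the nodes in $A_{\bw}$ on copy $\bw$. At each time, it computes their inputs $x^{\bw}_{A_{\bw}}$ and draws $(s,y^{\bw}_{A_{\bw}})$ from $J_w(\cdot|x^{\bw}_{A_{\bw}})$. It uses $s$ as the state and passes $y^{\bw}_{A_{\bw}}$ to the simulated nodes. The entire state sequence can be generated in advance, independently of the true data. The error probability in each experiment is thus at most that of the code.

In both experiments, given all data and the entire past, the current outputs $(Y_T,Y^0_{A_0},Y^1_{A_1})$ have law $G(\cdot|X_T,X^0_{A_0},X^1_{A_1})$. These inputs are the same functions of the data and of the corresponding past outputs in both experiments. By induction on time, the data and $Y_T^n$ have the same joint law in the two experiments.

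Let $M^0,M^1\in\M$ be the two copies of the message of $a$, and let $\hat M$ be the estimate of $b$. The two success probabilities sum to at most
\[
\Pr(\hat M=M^0)+\Pr(\hat M=M^1)\le1+\Pr(M^0=M^1)=1+1/|\M|.
\]
For $|\M|\ge2$, one of the two error probabilities is at least $1/4$. \qed

\section{Proof of Theorem~\ref{th:dich}}\label{app:dich}
The converse follows from Theorem~\ref{th:pos} and $\C(\net)\subseteq\C^{\star\star}(\net)$. For the direct part, we decode to a list and then check a hash, as in Langberg's private codes \cite{Langberg}.

Let $R\in\C^{\star\star}(\net)$ vanish on the blocked messages. Take a divided-randomness code of large length $n$, with rates arbitrarily close to $R$ and error probability at most $\eps<1/2$. Absorb each blocked message into the key of its source, leaving a trivial message in its place. By Lemma~\ref{lem:elim}, we may assume that each key takes $n^2$ values, with error probability at most $2\eps$.

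The nodes run this code with private keys. Each destination of message $k$ applies its decoder with all $n^{2N}$ key tuples. This gives a list of at most $n^{2N}$ candidates. With probability at least $1-2\eps$, all lists contain the true messages.

Given the keys and the decoder's own messages, the estimate at node $b$ takes at most $|\Y_b|^n$ values. Hence $|\M_k|\le2|\Y_b|^n$. We can thus identify the messages with distinct binary polynomials of degree less than some $L=O(n)$. Take the smallest field of characteristic two with at least $Ln^{2N+1}$ elements. The source of a message that is not blocked draws a uniform field element $\zeta$, and computes the value of its polynomial at $\zeta$. It sends these two elements, $O(\log n)$ bits in all, to each of its destinations. By Theorem~\ref{th:pos}, this takes $O(\log n)$ additional slots and has vanishing error probability.

Each destination outputs a candidate that has the reported value at $\zeta$. Since $\zeta$ is independent of the list, some false candidate passes this check with probability at most $n^{2N}L/(Ln^{2N+1})=1/n$. We obtain a local code of length $n+O(\log n)$ and error probability at most $2\eps+o(1)$. Hence $R\in\C(\net)$. \qed

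\section{Proof of Corollary~\ref{cor:two} and Theorem~\ref{th:conn}}\label{app:conn}
\begin{lemma}\label{lem:silent}
If $(T,A_0,A_1)$ is symmetrizable, then for $w=0,1$, the set $D_w$ is silent or empty, and the set $\V\setminus A_w$ is silent unless $A_w$ is empty.
\end{lemma}
\begin{proof}
By symmetry, let $w=0$. Fix $x^1_{A_1}$, and let $q$ be the state marginal of $J_0(\cdot|x^1_{A_1})$. Summing \eqref{eq:cut} over $y^1_{A_1}$ shows that $W_q(y_T,y^0_{A_0}|x_T,x^0_{A_0},x^0_{D_0})$ does not depend on $x^0_{D_0}$. Summing also over $y_T$ shows that the law of $y^0_{A_0}$ under $W_q$ is $\sum_sJ_1(s,y^0_{A_0}|x^0_{A_0})$, which depends only on $x^0_{A_0}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Suppose that a silent set $D$ contains $a$ and excludes $b$. Under the corresponding i.i.d.\ state, the outputs outside $D$ are independent of the message of $a$, even given a common key. So $C^\star_{ab}=0$, which is one direction of Part 1.

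Now suppose that there is no such set. By Lemma~\ref{lem:silent}, every symmetrizable cut from $a$ to $b$ has $a\in A_0$. Then $\V\setminus A_0$ is a silent set that contains $b$ and excludes $a$, and so $C^\star_{ba}=0$. With Theorem~\ref{th:pos}, this proves Part 2.

In the setting of Part 3, the source components in $y_b$ and $y^0_a$ are dependent under $G_0$. They are independent under $G_1$, where $y^0_a$ is drawn from $J_1$ and the component in $y_b$ is not affected by the state. So no cut from $a$ to $b$ is symmetrizable, and $C_{ab}>0$.

To complete Part 1, append a common fair bit to the outputs of $a$ and $b$. This creates no silent set, so the previous paragraph gives a local code of positive rate for the new network. A random code for the original network can simulate it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conn}]
By Lemma~\ref{lem:silent}, no cut is symmetrizable. Given a random code, reduce its key to $n^2$ values by Lemma~\ref{lem:elim}. Node $1$ draws this key and sends it to all other nodes in $O(\log n)$ slots, using Theorem~\ref{th:pos}. Hence $\C(\net)=\C^{\star\star}(\net)=\C^\star(\net)$. This step is as in \cite{A78} and \cite[Sec.~V]{KK}.

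For each $q$, fixing the best key gives $\C^\star(\net)\subseteq\C(\net_q)$. By Theorem~\ref{th:rand}, it remains to show that $\bigcap_q\C(\net_q)\subseteq\C^\star(\net^{\rm iid})$.

Let $R$ belong to the intersection, and let $0<\eps<1/8$. For each $q$, take a code for $\net_q$ with length $\ell_q\ge1/\eps$, rates $(1-\eps)R$, and error probability at most $\eps$. Put
\[
\delta(W',W'')=\max_{x_\V}\|W'(\cdot|x_\V)-W''(\cdot|x_\V)\|,\qquad\rho_q=\eps/(3\ell_q).
\]
Coupling the outputs one slot at a time shows that this code has error probability at most $2\eps$ on every network $W'$ with $\delta(W',W_q)\le3\rho_q$. By compactness, finitely many of the open sets $\{q':\delta(W_{q'},W_q)<\rho_q\}$ cover the simplex. Let $q_1,\ldots,q_t$ be their centers, and let $\rho=\min_i\rho_{q_i}$.

The nodes first transmit each input tuple a fixed number of times, and report their outputs to node $1$ using Theorem~\ref{th:pos}. Node $1$ computes the empirical transition law $\hat W$. It selects an index $i$ with $\delta(\hat W,W_{q_i})\le2\rho_{q_i}$, if there is one, and announces it to all nodes. We can choose the length of this phase independently of $n$ and of the true $q$, such that with probability at least $1-\eps$, all its transmissions succeed and $\delta(\hat W,W_q)\le\rho$. In that event, a suitable index exists and satisfies $\delta(W_q,W_{q_i})\le3\rho_{q_i}$.

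In the remaining slots, the nodes repeat the code for $q_i$, with the outer code of Lemma~\ref{lem:outer}. We use the smallest message sets among the $t$ choices. The error probability is at most $\eps+\sqrt{2\eps}$, and the rates are at least $(1-2\sqrt{2\eps})(1-\eps)R_k-\eps-o(1)$. Since $\eps$ is arbitrary, $R\in\C^\star(\net^{\rm iid})$.
\end{proof}

\section{Analysis of Examples~\ref{ex:relay} and \ref{ex:wire}}\label{app:ex}
\emph{First relay channel.} The pair $(Y,Y_r)$ determines $X$, so (R1) fails. Conditions (R2) and (R4) require a state distribution under which $Y$ does not depend on $X_r$, and there is none. In (R3), the law of $y_r$ depends only on $(\tx,\tx_r)$ according to the left side, and only on $(x,x_r)$ according to the right side. So this law is constant. However, $x+y_r=\tx+\ty_r$ forces $y_r=1$ for $(x,\tx)=(0,1)$, and $y_r=0$ for $(x,\tx)=(1,0)$. Thus (R3) fails too.

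\emph{Second relay channel.} Condition (R4) holds if $J_0$ selects the state $(\mathrm I,\tx)$, and $J_1$ selects the state $(\mathrm{II},x,x_r)$ together with $y_r=*$. Condition (R1) fails because $(Y,Y_r)$ determines $X$. Condition (R2) excludes states of type I, since they reveal $X_r$. It then fails because states of type II reveal $X$.

For (R3), take $x\ne\tx$. The two scenarios must use states of different types, so exactly one of $y_r,\ty_r$ equals $*$. If $y_r\ne*$, then $y_r=\tx_r$. But the law of $y_r$ does not depend on $\tx_r$, so $y_r=*$ almost surely. Likewise, $\ty_r=*$ almost surely, which is a contradiction.

\emph{Independent links.} Suppose that the graph condition holds, and take $A=\emptyset$ if $a$ is deleted. Let $A_0=A_1=A$, and let $T$ be the other remaining nodes. On each link deleted in the first step, use a state distribution that makes the output independent of the input. On each remaining link from $A$ to $T$, use its symmetrizing distribution. Use fixed states elsewhere. Generate the imitated outputs independently, from the resulting laws of the links that end in $A$. Both sides of \eqref{eq:cut} are products over the links, and they agree factor by factor.

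Conversely, let $(T,A_0,A_1)$ be symmetrizable, and suppose that $a$ remains. By Lemma~\ref{lem:silent}, the first deletion step removes every link that leaves $D_w$ or enters $A_w$. So $D_0$ and $D_1$ contain only deleted nodes. Let $A$ be the set of remaining nodes outside $T$. Then $a\in A\subseteq A_0\cap A_1$, and no remaining link enters $A$. For a link from $A$ to $T$, take the marginal of \eqref{eq:cut} on its output, and fix the inputs of all other links. Averaging the two resulting state distributions gives \eqref{eq:sym1}. \qed

\end{document}
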